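\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ddc}{\mathrm{dd}^c}

\title[Entropy and dynamical degrees]{Entropy and dynamical degrees of meromorphic self-maps on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold, the dynamical degrees of a meromorphic self-map bound its topological entropy, are bimeromorphic invariants, and form a log-concave sequence. We prove that all three theorems fail on general compact complex manifolds. We construct a meromorphic map whose entropy exceeds the logarithms of all its dynamical degrees, a holomorphic map whose entropy increases under a blowup, and automorphisms of positive entropy with first dynamical degree $1$. On the other hand, the degrees $d_1$ and $d_{k-1}$ are finite on every compact complex $k$-fold.
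\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2010}: 32H50, 32J18, 37B40, 37F10.

\section{Introduction}

Consider a dominant meromorphic self-map $f$ of a connected compact complex manifold $X$ of dimension $k$, and fix a Hermitian metric $\omega$ on $X$. For $0\le q\le k$, define
$$\deg_q(f):=\int_X f^*\omega^q\wedge\omega^{k-q},\qquad d_q(f):=\limsup_{n\to\infty}\deg_q(f^n)^{1/n},$$
where we integrate outside the indeterminacy set. The \emph{dynamical degrees} $d_q=d_q(f)$ do not depend on $\omega$. The \emph{topological entropy} $h_t(f)$ is defined as usual by counting $(n,\epsilon)$-separated orbits, among those which avoid the indeterminacy set.

When $X$ is K\"ahler, the theory rests on the following three results.
\begin{enumerate}
\item[(A)] $h_t(f)\le\max_q\log d_q(f)$. This is due to Gromov \cite{Gr} for holomorphic maps and to Dinh--Sibony \cite{DS1,DS2} for meromorphic maps.
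\item[(B)] The $d_q$ are finite, and they are invariant under bimeromorphic conjugacy between K\"ahler manifolds \cite{DS1,DS2}.
\item[(C)] $d_q^2\ge d_{q-1}d_{q+1}$, by the Khovanskii--Teissier--Gromov inequalities \cite{Gr2}.
\end{enumerate}
We refer to \cite{Hu} for the current state of the K\"ahler theory. On non-K\"ahler manifolds, Vu \cite{Vu} constructed an equilibrium measure for maps with $d_k>d_{k-1}$. He left open whether the degrees are finite, whether they are bimeromorphic invariants, and whether $d_k>d_{k-1}$ forces $d_k$ to be the largest degree, as (C) would imply. We show that (A), (C) and the invariance in (B) are all false without the K\"ahler hypothesis.

\begin{theorem}\label{th1}
$(i)$ There is a compact complex manifold of dimension $8$ which admits, for every integer $N\ge2$, a dominant meromorphic self-map $F$ with finite dynamical degrees and
$$h_t(F)\ge\max_q\log d_q(F)+\log N.$$

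$(ii)$ There are a compact complex manifold $X$ of dimension $6$ and a blowup $\widehat X\to X$ along a smooth center with the following property. For every integer $N\ge2$, some surjective holomorphic self-map $f$ of $X$ lifts to a holomorphic self-map $\widehat f$ of $\widehat X$ with
$$h_t(\widehat f)=h_t(f)+\log N,\qquad \max_q d_q(\widehat f)=N\max_q d_q(f).$$
\end{theorem}

For maps with indeterminacy, the entropy can depend on the model even in the K\"ahler case \cite{Gu}. The point of $(ii)$ is that both maps are holomorphic. On K\"ahler manifolds this is excluded by (A), (B) and Yomdin's theorem \cite{Yo}.

Our second result shows that log-concavity and invariance fail even for automorphisms isotopic to the identity.

\begin{theorem}\label{th2}
For every $m\ge2$, there is a compact complex manifold of dimension $k=m+2$ with a holomorphic action $\lambda\mapsto f_\lambda$ of $(\C^*)^m$ such that, if $|\lambda_1|\ge\dots\ge|\lambda_m|$, then
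$$d_q(f_\lambda)=\max\big\{|\lambda_{q-1}|^2,\ |\lambda_q|^{-2}\big\}\qquad\text{for } 1\le q\le k-1.$$
Here $\lambda_0:=\lambda_1$ and $\lambda_{m+1}:=\lambda_m$. Moreover, for $m=2$, some $f_\lambda$ with $d_1=1$ lifts, after two blowups along smooth centers, to an automorphism with $d_1>1$.
\end{theorem}

For every real $\mu>1$, we thus obtain automorphisms for which $(d_0,\dots,d_k)$ is
$$(1,1,\mu,\mu,1),\qquad(1,\mu,\mu,1,1),\qquad(1,\mu,\mu,1,\mu,\mu,1).$$
The first one has $d_1=1$ and positive entropy (see Lemma \ref{le-yomdin}). The second one has $d_k=d_{k-1}<d_1$. The third sequence is not unimodal. None of this can happen on a K\"ahler manifold, where the degrees of an automorphism are moreover algebraic integers.

Our last result gives a part of (B) which survives, together with a counterexample to (C) in dimension $3$.

\begin{theorem}\label{th3}
$(i)$ The degrees $d_1$ and $d_{k-1}$ are finite for every dominant meromorphic self-map of a compact complex $k$-fold. Hence all dynamical degrees are finite when $k\le3$.

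$(ii)$ There is a surjective holomorphic self-map of a compact complex threefold with $d_1\le2$ and $d_2\ge8$.
\end{theorem}

Two questions of \cite{Vu} are not settled here. They are the finiteness of $d_q$ for $2\le q\le k-2$, and whether the \emph{strict} inequality $d_k>d_{k-1}$ makes $d_k$ the largest degree. We also do not study invariance among manifolds bimeromorphic to K\"ahler ones.

The examples in Theorems \ref{th1} and \ref{th2} come from flat torus bundles with hyperbolic monodromy. The expansion in the fibers then depends on how fast an orbit winds around the base, so it varies from one invariant set to another. In Theorem \ref{th1}, it is largest over a super-attracting submanifold $\{w_1=w_2=0\}$. The normal coordinates $w_1,w_2$ produce entropy only at the boundary of the basin, where the fibers are less expanded. A blowup adds the coordinate $w_1/w_2$, which produces entropy where the fibers are most expanded. For $(i)$, we arrange that an orbit sees two such ratios, while a pair of points $(x,F^n(x))$ can profit from only one.

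The building blocks are known. They are Hopf manifolds, whose dynamics was considered in \cite{Gr,Vu}, the hyperbolic Inoue surfaces \cite{In,Od} with their endomorphisms \cite{FN}, and Tsuchihashi's manifolds \cite{Ts,IOPR}. On K\"ahler manifolds, log-concavity is known to fail for correspondences \cite{LV}, and for polynomial-like maps a monotonicity property was proved in \cite{BDR}. Another failure of K\"ahler intersection theory, for Monge--Amp\`ere masses on a Hopf threefold, was recently found by Xia--Zhang \cite{XZ}. We do not use their construction.

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4} respectively.

\section{Maps with large entropy}\label{sec2}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants independent of $n$. We denote by $\omega$ a Hermitian metric on whichever manifold is being considered. Up to a constant, the density of $f^*\omega^q\wedge\omega^{k-q}$ with respect to $\omega^k$ is the $q$-th elementary symmetric function of the eigenvalues of $f^*\omega$. In particular, $\deg_1(f^n)\asymp\int\|Df^n\|^2\omega^k$. We will also use that, for every integer $M\ge1$,
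\begin{equation}\label{eq-disc}
\int_{|x|<1}|(x^M)'|^2\,d\mathrm{Leb}(x)=\pi M.
\end{equation}

Yomdin's theorem \cite{Yo} says that, for a $C^\infty$ self-map of a compact manifold, the exponential growth rate of the volumes of the images of a compact submanifold is at most the topological entropy. Here is a standard consequence.

\begin{lemma}\label{le-yomdin}
Let $X,W$ be compact complex $k$-folds, and let $f:X\to X$ and $a,b:W\to X$ be holomorphic. Then for every $q$,
$$\limsup_{n\to\infty}\frac1n\log\int_W(f^n\circ b)^*\omega^q\wedge a^*\omega^{k-q}\le h_t(f).$$
In particular, $\log d_q(f)\le h_t(f)$.
\end{lemma}

\begin{proof}
The self-map $\id\times f$ of $W\times X$ has entropy $h_t(f)$. Its $n$-th iterate sends the graph of $b$ to the graph of $f^n\circ b$. The volume of the latter is a constant times $\int_W(\omega_W+(f^n\circ b)^*\omega)^k$, where $\omega_W$ is a Hermitian metric on $W$. Since $a^*\omega\lesssim\omega_W$, the assertion follows from Yomdin's theorem.
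\end{proof}

For a continuous self-map $f$ of a compact metric space and a compact subset $Y$, let $h_t(f,Y)$ be Bowen's entropy, defined by covering $Y$ with $(n,\epsilon)$-balls. If $p$ is a continuous surjection between compact metric spaces and $p\circ f=f'\circ p$, then \cite[Theorem 17]{Bo} gives
\begin{equation}\label{eq-bowen}
h_t(f)\le h_t(f')+\sup_y h_t\big(f,p^{-1}(y)\big).
\end{equation}
The last term will be estimated as follows.

\begin{lemma}\label{le-linear}
Let $T$ be a flat real torus. Suppose that $f^n\circ\iota_0=\iota_n\circ L_n$ for all $n$, where the $\iota_n$ are uniformly Lipschitz maps defined on $T$ and the $L_n$ are linear endomorphisms of $T$. Suppose that the $L_n$ are diagonal in a common basis, with $i$-th eigenvalue $O(e^{n\chi_i})$. Then $h_t(f,\iota_0(T))\le\sum_i\chi_i^+$, where $\chi^+:=\max\{\chi,0\}$.
\end{lemma}

\begin{proof}
Cover $T$ by $O(\epsilon^{-\dim T}e^{n\sum\chi_i^+})$ boxes with sides $\epsilon e^{-n\chi_i^+}$ along the basis vectors. For $j\le n$, the image of each box by $\iota_j\circ L_j$ has diameter $O(\epsilon)$.
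\end{proof}

We now recall the construction of Inoue, Oda and Tsuchihashi \cite{In,Od,Ts}. We need it in dimensions $l=2$ and $l=3$. Let $B\in\mathrm{SL}_l(\Z)$, and let $(s,t)\in\R\times\R^{l-1}$ be linear coordinates on $\R^l$ such that, for some $\theta>1$,
$$s\circ B=\theta s,\qquad\|t\circ B\|=\theta^{-1/(l-1)}\|t\|.$$
Let $\Sigma$ be a $B$-invariant regular fan with support $\{0\}\cup\{s>0,\,t\ne0\}$ and with finitely many cones modulo $B$. It defines a smooth toric variety $T_\Sigma$, not of finite type, containing $\T:=(\C^*)^l$. The matrix $B$ acts on $T_\Sigma$ as a monomial automorphism.

Let $\ord:\T\to\R^l$ be the map $-\log|\cdot|$, taken coordinatewise. We regard $s$ and $t$ as functions on $\T$ through $\ord$. An $l$-dimensional cone $\kappa$ with generators $v_1,\dots,v_l$ gives a chart $\C^l\subset T_\Sigma$ in which $\ord=-\sum(\log|x_i|)v_i$. Put
$$\widetilde C:=T_\Sigma\setminus\T,\qquad\widetilde S:=\widetilde C\cup\{z\in\T:s(z)>0\},\qquad\varrho:=s\|t\|^{l-1},$$
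with $\varrho:=\infty$ on $\widetilde C$. Let $P_\kappa$ be the set of points of $\widetilde S$ which lie in the closed unit polydisc of the chart of $\kappa$ and satisfy $\varrho\ge1$.

\begin{lemma}\label{le-toric}
The set $\widetilde S$ is open, and $\varrho:\widetilde S\to[0,\infty]$ is continuous and $B$-invariant. The group $\langle B\rangle$ acts freely and properly on $\widetilde S$, and $S:=\widetilde S/\langle B\rangle$ is compact. The sets $P_\kappa$ are compact, and the images of finitely many of them cover $\{\varrho\ge1\}\subset S$.
\end{lemma}

\begin{proof}
On each cone, both $s$ and $\|t\|$ are comparable to the norm. When $z\in\T$ tends to a point of $\widetilde C$, the vector $\ord z$ tends to infinity at bounded distance from a cone. So $s$ and $\|t\|$ tend to $+\infty$, and their ratio stays bounded above and below. This gives the first assertion.

It also shows that the function
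$$\phi:=\log s-\log\max\{\|t\|,s^{-1/(l-1)}\}$$
on $\widetilde S\cap\T$ is bounded near every point of $\widetilde S$. Since $\phi\circ B-\phi$ is a positive constant, the action is proper. It is free because $\Z$ has no torsion.

On the unit polydisc of $\kappa$ we have $\varrho\lesssim s^l$. Hence $s$ is bounded below on $P_\kappa$ by a positive constant, and $P_\kappa$ is compact. A point of $\widetilde S\cap\T$ with $\varrho\ge1$ belongs to some $P_\kappa$, and there are finitely many $\kappa$ modulo $B$. By density, the images of these sets cover $\{\varrho\ge1\}$. Finally, $\{\varrho\le1\}\subset S$ is the image of the compact set $\{1\le s\le\theta,\ \varrho\le1\}\subset\T$.
\end{proof}

Fix an integer $N\ge2$. The $N$-th power map of $\T$ extends to a map $\widetilde g:\widetilde S\to\widetilde S$, which raises every coordinate of every chart to the power $N$. It commutes with $B$. So it induces a surjective holomorphic map $g:S\to S$, and
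\begin{equation}\label{eq-rho}
s\circ\widetilde g=Ns,\qquad\varrho\circ g=N^l\varrho.
\end{equation}

In the rest of this section, $l=2$. Put
$$A:=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\alpha:=\frac{3+\sqrt5}2,\qquad B:=A^2,\qquad\theta:=\alpha^2,\qquad\tau:=\frac{\log N}{\log\theta}.$$
With $\varphi:=(1+\sqrt5)/2$, the linear forms $s:=\varphi y_1+y_2$ and $t:=y_1-\varphi y_2$ satisfy $s\circ A=\alpha s$ and $t\circ A=\alpha^{-1}t$. Let $e_1,e_2$ be the standard basis. We take for $\Sigma$ the fan of the regular cones $\langle A^je_i,A^{j+1}e_i\rangle$, where $j\in\Z$ and $i=1,2$. Its support is as required because $s(e_i)>0$ and $t(e_1)>0>t(e_2)$. The surface $S$ is a hyperbolic Inoue surface.

Consider the two compact $g$-invariant subsets $C:=\{\varrho=\infty\}$ and $K:=\{\varrho=0\}$ of $S$. The first one is a union of four rational curves. Let $\widetilde K:=\{s>0,\,t=0\}\subset\T$ be the preimage of the second one.

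\begin{lemma}\label{le-surface}
$(i)$ Every $g$-invariant probability measure is carried by $C\cup K$.

$(ii)$ Let $z\in\widetilde C\cup\widetilde K$. Put $j_n:=0$ if $z\in\widetilde C$, and $j_n:=\lfloor n\tau\rfloor$ if $z\in\widetilde K$. Then the points $B^{-j_n}\widetilde g^n(z)$ stay in a compact subset of $\widetilde S$.

$(iii)$ We have $h_t(g|_C)=\log N$ and $h_t(g|_K)\le2\log N$.
\end{lemma}

\begin{proof}
Assertion $(i)$ follows from \eqref{eq-rho} and Poincar\'e recurrence. Every component of $\widetilde C$ is a $\widetilde g$-invariant copy of $\P^1$ on which $\widetilde g$ is $x\mapsto x^N$. This proves the assertions about $C$.

For $z\in\widetilde K$, the point $B^{-j_n}\widetilde g^n(z)$ has $t=0$ and $s=N^n\theta^{-j_n}s(z)\in[s(z),\theta s(z)]$. This proves $(ii)$. The map $\log s:K\to\R/(\log\theta)\Z$ semi-conjugates $g|_K$ to a rotation. Its fibers are real $2$-tori. In angular coordinates, $B^{-j_n}\widetilde g^n$ is the linear map $N^nB^{-j_n}$, whose eigenvalues are $N^n\theta^{-j_n}\asymp1$ and $N^n\theta^{j_n}\asymp N^{2n}$. We conclude by \eqref{eq-bowen} and Lemma \ref{le-linear}.
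\end{proof}

Let $R:=\C^2/\Z[i]^2$. The matrix $A$ acts on $R$ as an automorphism. As a real linear map, it has eigenvalues $\alpha,\alpha,\alpha^{-1},\alpha^{-1}$. Fix $m\ge2$, and let $\Z^m$ act on $\widetilde S^m\times R$ by
$$(i_1,\dots,i_m)\cdot(z_1,\dots,z_m,y):=\big(B^{i_1}z_1,\dots,B^{i_m}z_m,A^{i_1+\dots+i_m}y\big).$$
The quotient $X$ is a compact complex manifold of dimension $k=2m+2$, and the projection $p:X\to S^m$ is a bundle with fiber $R$. Choose an integer $c\ge m\tau$. The map
$$(z_1,\dots,z_m,y)\mapsto\big(\widetilde g(z_1),\dots,\widetilde g(z_m),A^cy\big)$$
commutes with $\Z^m$. It induces a surjective holomorphic map $f:X\to X$.

Let $\widetilde D\subset\widetilde C$ be the curve of the ray spanned by $e_1$. The curves $B^j\widetilde D$ are pairwise disjoint, because no two of the rays spanned by the $A^{2j}e_1$ are adjacent. So $\widetilde D$ embeds in $S$ as a smooth curve $D$, and $g^{-1}(D)=D$. In each of the two charts which meet $\widetilde D$, we have coordinates $(x,w)$ with $\widetilde D=\{w=0\}$. The two invariant discs $\{|x|\le1,\,w=0\}$ cover $\widetilde D$. We write $(x_i,w_i)$ for such coordinates on the $i$-th factor.

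Let $\pi:\widehat X\to X$ be the blowup along the smooth submanifold
$$Z:=p^{-1}(D\times D\times S^{m-2}).$$
We have $f^{-1}(Z)=Z$. Locally $Z=\{w_1=w_2=0\}$, and $f$ sends $(w_1,w_2)$ to $(w_1^N,w_2^N)$. Hence $f$ lifts to a holomorphic map $\widehat f:\widehat X\to\widehat X$, which acts on the exceptional fibers by $[w_1:w_2]\mapsto[w_1^N:w_2^N]$. Note that $X$ and $\widehat X$ do not depend on $N$.

We will use the following coordinates. Fix one of the two charts. For $0<\delta<1$ small, a neighborhood of the invariant bidisc $V:=\{|x|\le1,\,|w|\le\delta\}$ embeds in $S$. So $p^{-1}(V^m)=V^m\times R$. Let $Q\subset\widehat X$ be the compact set with coordinates
$$x_1,\dots,x_m,\quad\xi:=w_1/w_2,\quad w_2,\dots,w_m,\quad y,$$
where $|x_i|\le1$, $|\xi|\le1$, $|w_i|\le\delta$ and $y\in R$. Then $\widehat f(Q)\subset Q$. On $Q$, the map $\widehat f$ raises the first $2m$ coordinates to the power $N$ and acts on $y$ by $A^c$.

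\begin{proposition}\label{pro-main}
Put $h_0:=m\log N+2c\log\alpha$. Then
$$h_t(f)=\max_q\log d_q(f)=h_0,\qquad h_t(\widehat f)=\max_q\log d_q(\widehat f)=h_0+\log N.$$
\end{proposition}

\begin{proof}
We first show that $h_t(f)\le h_0$. By Lemma \ref{le-surface}$(i)$, every ergodic measure of $f$ is carried by a set $p^{-1}(Y)$, where $Y=Y_1\times\dots\times Y_m$ and each $Y_i$ is $C$ or $K$. By the variational principle, it is enough to bound the entropy on each of these compact invariant sets.

Let $r$ be the number of factors equal to $K$. By Lemma \ref{le-surface}$(iii)$, the entropy of $g\times\dots\times g$ on $Y$ is at most $(m+r)\log N$. Now fix a lift $(z_1,\dots,z_m)$ of a point of $Y$. Apply to the $n$-th iterate of $(z_1,\dots,z_m,y)$ the element of $\Z^m$ whose $i$-th entry is $-\lfloor n\tau\rfloor$ if $Y_i=K$, and $0$ otherwise. By Lemma \ref{le-surface}$(ii)$, we obtain a point
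$$\big(z^{(n)},\,A^{cn-r\lfloor n\tau\rfloor}y\big),$$
where $z^{(n)}$ is independent of $y$ and stays in a compact subset of $\widetilde S^m$. Since $c\ge r\tau$, Lemma \ref{le-linear} bounds the entropy of $f$ on this fiber by
$$2(c-r\tau)\log\alpha=2c\log\alpha-r\log N.$$
The sum of the two bounds is $h_0$, whatever the value of $r$. So $h_t(f)\le h_0$ by \eqref{eq-bowen}.

Next we apply \eqref{eq-bowen} to $\pi$. Its fibers outside $Z$ are points. Along the orbit of a point of $Z$, each of $z_1,z_2$ stays in one of the two invariant closed discs covering $D$. So $[w_1:w_2]$ identifies the fibers of $\pi$ over this orbit with $\P^1$ in a uniformly bi-Lipschitz way. Under this identification $\widehat f$ is the $N$-th power map, which has entropy $\log N$. Therefore $h_t(\widehat f)\le h_0+\log N$.

For the lower bounds, observe that $\omega$ is comparable on $Q$ with the product metric. Keeping only the directions $x_1,\dots,x_m,\xi$ and the expanding direction of $A$, we get on $Q$
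$$(\widehat f^n)^*\omega^{m+2}\wedge\omega^{k-m-2}\gtrsim\alpha^{2cn}\,\big|(\xi^{N^n})'\big|^2\prod_{i=1}^m\big|(x_i^{N^n})'\big|^2\,\omega^k.$$
By \eqref{eq-disc}, this gives $\log d_{m+2}(\widehat f)\ge h_0+\log N$. The same computation on $V^m\times R$, without $\xi$, gives $\log d_{m+1}(f)\ge h_0$. All the asserted equalities now follow from Lemma \ref{le-yomdin}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th1}]
Assertion $(ii)$ is Proposition \ref{pro-main} for $m=2$. To prove $(i)$, take $m=3$. The map
$$(z_1,z_2,z_3,y)\mapsto(z_2,z_3,z_1,y)$$
normalizes the action of $\Z^3$. It induces an automorphism $\sigma$ of $X$, of order $3$, which commutes with $f$. Define meromorphic self-maps of the $8$-fold $\widehat X$ by
$$\widehat\sigma:=\pi^{-1}\circ\sigma\circ\pi,\qquad F:=\widehat f\circ\widehat\sigma.$$
Then $F$ is dominant and $F^n=\widehat f^n\circ\widehat\sigma^n$.

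We first bound the degrees of $F$. For $r=0,1,2$, let $W_r$ be a desingularisation of the graph of $\widehat\sigma^r$, with projections $a_r,b_r:W_r\to\widehat X$. If $n\equiv r$ modulo $3$, then
$$\deg_q(F^n)=\int_{W_r}(\widehat f^n\circ b_r)^*\omega^q\wedge a_r^*\omega^{k-q}.$$
Lemma \ref{le-yomdin} and Proposition \ref{pro-main} give
\begin{equation}\label{eq-upper}
\max_q\log d_q(F)\le h_t(\widehat f)=h_0+\log N.
\end{equation}

We now bound the entropy of $F$ from below. On the real torus $T:=(S^1)^5\times R$, consider the surjective endomorphism
$$G(x_1,x_2,x_3,\xi_1,\xi_2,y):=(x_1^N,x_2^N,x_3^N,\xi_1^N,\xi_2^N,A^cy).$$
Its entropy is $5\log N+2c\log\alpha=h_0+2\log N$. Define $\iota:T\to Q$ by keeping the coordinates $x_i$ and $y$, and by setting
$$w_1:=\delta\xi_1\xi_2,\qquad w_2:=\delta\xi_2,\qquad w_3:=\delta.$$
The set $\iota(T)$ lies over $(S\setminus C)^3$. The part of $\widehat X$ lying over $(S\setminus C)^3$ is a totally invariant open set on which $F$ is an unramified covering. So the orbits starting in $\iota(T)$ never meet the indeterminacy set.

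For $u\in T$, the point $F^j(\iota(u))$ satisfies $|w_1|=|w_2|=|w_3|=\delta^{N^j}$, so it stays in $Q$. Among its coordinates in $Q$ are the three numbers $x_i^{N^j}$, in an order depending only on $j$, and the point $A^{cj}y$. Its coordinate $\xi$ is
$$\xi_1^{N^j}\quad\text{if }j\equiv0\pmod3,\qquad\qquad\xi_2^{N^j}\quad\text{if }j\equiv1\pmod3.$$
Suppose that the $F$-orbits of $\iota(u)$ and $\iota(u')$ are $\epsilon$-close at the times $0,\dots,n$. At a time $j$ with $1\le j\le n$, each of $\xi_1,\xi_2$ has appeared as the coordinate $\xi$ at most two steps earlier. The $N$-th power map of the circle is Lipschitz. Hence $G^j(u)$ and $G^j(u')$ are $M\epsilon$-close for $1\le j\le n$, where $M$ is independent of $n,\epsilon,u,u'$.

Take an $(n,M\epsilon)$-separated set for $G$, and choose one $G$-preimage of each of its points. By the above, $\iota$ maps these preimages to an $(n+1,\epsilon)$-separated set for $F$. It follows that
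$$h_t(F)\ge h_t(G)=h_0+2\log N.$$
Together with \eqref{eq-upper}, this proves $(i)$.
\end{proof}

\begin{remark}
The iterate $F^3=\widehat f^3$ is holomorphic, and it satisfies (A) by Proposition \ref{pro-main}. The excess entropy of $F$ is produced by orbits which converge to its indeterminacy set. Taking the product of $F$ with the identity map of a projective space gives counterexamples to (A) in every dimension $k\ge8$.
\end{remark}

\section{Automorphisms of torus bundles over Hopf manifolds}\label{sec3}

This section is devoted to Theorem \ref{th2}. We keep $A$, $\alpha$ and $R$ as above, and we extend the linear forms $s,t$ to complex linear coordinates on $\C^2$. Let $X$ now be the quotient of $(\C^m\setminus\{0\})\times R$ by the group generated by
$$(z,y)\mapsto(\alpha z,Ay).$$
It is a bundle with fiber $R$ over the Hopf manifold $H:=(\C^m\setminus\{0\})/\{z\sim\alpha z\}$. The form
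$$\omega:=\|z\|^{-2}\sum_{j=1}^m i\,dz_j\wedge d\bar z_j+\|z\|^{-2}\,i\,ds\wedge d\bar s+\|z\|^2\,i\,dt\wedge d\bar t$$
is invariant, so it defines a Hermitian metric on $X$. For $\lambda\in(\C^*)^m$, put
$$f_\lambda(z,y):=(\lambda_1z_1,\dots,\lambda_mz_m,y).$$

Assume that $|\lambda_1|\ge\dots\ge|\lambda_m|$. For $n\ge1$, set $c_j:=|\lambda_j|^{2n}$ for $0\le j\le m+1$, with the convention of Theorem \ref{th2}. Put
$$u_j:=\frac{|z_j|^2}{\|z\|^2},\qquad\rho:=\sum_{j=1}^mc_ju_j,\qquad J_j:=\int_X\rho^{-j}\omega^k.$$
The form $\omega$ is invariant under the unitary group acting on $z$. Therefore, with respect to the normalized volume, $(u_1,\dots,u_m)$ is uniformly distributed on the standard simplex.

\begin{lemma}\label{le-J}
We have $J_{-1}\asymp c_0$, and $1\lesssim c_1\cdots c_j\,J_j\lesssim n$ for $0\le j\le m+1$.
\end{lemma}

\begin{proof}
The cases $j=-1$ and $j=0$ are immediate, so let $j\ge1$. For $r\ge c_m$, put
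$$v(r):=\prod_{i=1}^{m-1}\min\{1,r/c_i\}.$$
If $\rho\le r$, then $u_i\le r/c_i$ for every $i$. Conversely, if $u_i\le m^{-1}\min\{1,r/c_i\}$ for every $i<m$, then $\rho\le2r$. Hence
$$\mathrm{vol}\{\rho\le r\}\lesssim v(r)\lesssim\mathrm{vol}\{\rho\le2r\}.$$
For $r\ge c_m$ we also have $r^{-j}v(r)\le(c_1\cdots c_j)^{-1}$, with equality when $r=c_j$. Taking $r=c_j$ gives the lower bound for $J_j$. For the upper bound, note that $c_m\le\rho\le c_1$. So $X$ is covered by $O(n)$ sets $\{r/2<\rho\le r\}$ with $r\ge c_m$, and each of them contributes $O(r^{-j}v(r))$ to $J_j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th2}]
The eigenvalues of $(f_\lambda^n)^*\omega$ with respect to $\omega$ are
$$c_1/\rho,\ \dots,\ c_m/\rho,\ 1/\rho,\ \rho.$$
Let $E_j$ be the $j$-th elementary symmetric function of $c_1,\dots,c_m$. Then $E_j\asymp c_1\cdots c_j$ for $0\le j\le m$, and $E_j=0$ for the other values of $j$. For $1\le q\le m+1$, we obtain
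$$\deg_q(f_\lambda^n)\asymp(E_q+E_{q-1})J_q+(E_{q-1}+E_{q-2})J_{q-2}.$$
By Lemma \ref{le-J}, the terms $E_{q-1}J_q$ and $E_{q-1}J_{q-2}$ are comparable to $c_q^{-1}$ and $c_{q-1}$ respectively, up to a factor $O(n)$. The other two terms are $O(n)$. Since $c_{q-1}\ge c_q$, we have $\max\{c_{q-1},c_q^{-1}\}\ge1$. The formula for $d_q(f_\lambda)$ follows.

Now take $m=2$ and $f:=f_\lambda$ with $\lambda=(1,\alpha^{-1})$. The formula gives $d_1(f)=1$. On $X$, we can also write $f(z_1,z_2,y)=(\alpha z_1,z_2,Ay)$. Near the point $(0,1)$ of $H$, use the coordinates $u:=z_2-1$ and $v:=z_1$. Then
$$f(u,v,y)=(u,\alpha v,Ay).$$
Blow up $X$ along the fiber $\{u=v=0\}$. Then blow up the result along the submanifold $\{u=v/u=0\}$ of the chart $(u,v/u,y)$. Both centers are invariant copies of $R$. So $f$ lifts to an automorphism $\widehat f$ of the resulting manifold $\widehat X$.

Let $\pi:\widehat X\to X$ be the projection. There is a chart $(u,\zeta,y)$ of $\widehat X$ in which $\pi$ is given by $v=u^2\zeta$. Fix a small $\epsilon>0$ and put
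$$\Omega_n:=\{|u|<\epsilon\alpha^{-n/2},\ |\zeta|<1\}\times R\subset\widehat X.$$
The volume of $\Omega_n$ is $\gtrsim\alpha^{-n}$. On $\Omega_n$ we have $|\alpha^nv|<\epsilon^2$. So $\pi\circ\widehat f^n=(u,\alpha^nv,A^ny)$ takes its values in a fixed compact part of the chart $(u,v,y)$. Consequently,
$$\|D\widehat f^n\|\gtrsim\|D(\pi\circ\widehat f^n)\|\gtrsim\alpha^n\quad\text{on }\Omega_n.$$
It follows that $\deg_1(\widehat f^n)\gtrsim\alpha^{2n}\alpha^{-n}$, and so $d_1(\widehat f)\ge\alpha>1$.
\end{proof}

\section{The degrees $d_1$ and $d_{k-1}$}\label{sec4}

In this section we prove Theorem \ref{th3}. Part $(i)$ combines a Gauduchon metric, used in the same way as in \cite{Vu}, with the following standard fact.

\begin{lemma}\label{le-ample}
Let $b:W\to X$ be a surjective holomorphic map between compact complex $k$-folds, and let $\eta$ be a smooth real $(1,1)$-form on $W$. After replacing $W$ by a smooth modification, and $b,\eta$ by their pull-backs, we have
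$$\eta\le M\,b^*\omega-\Theta.$$
Here $M>0$ is a constant and $\Theta$ is a smooth Chern form of $\mathcal O(E)$ for some effective divisor $E$.
\end{lemma}

\begin{proof}
Let $W\to W_1\to X$ be the Stein factorization of $b$. The first map is a modification and the second one is finite. By Hironaka's Chow lemma \cite{Hi} and desingularisation, we may assume that $W\to W_1$ is a composition of blowups of coherent ideals. Then there is an effective divisor $E$ such that $\mathcal O(-E)$ is relatively ample over $W_1$. It is also relatively ample over $X$, because $W_1\to X$ is finite. So $Mb^*\omega-\Theta>0$ for a suitable Chern form $\Theta$ of $\mathcal O(E)$ and for $M$ large. It remains to multiply $M$, $E$ and $\Theta$ by a large integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}$(i)$]
By \cite{Ga}, we can choose $\omega$ with $\ddc\omega^{k-1}=0$. Let $E,\Theta$ be as in Lemma \ref{le-ample}. Let $V$ be a compact complex $k$-fold, and let $u:V\to X$ and $v:V\to W$ be surjective holomorphic maps. The Poincar\'e--Lelong formula gives
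\begin{equation}\label{eq-PL}
\int_Vv^*\Theta\wedge u^*\omega^{k-1}=\int_{v^*E}u^*\omega^{k-1}\ge0.
\end{equation}
Let $W$ be a desingularisation of the graph of $f$, with projections $a,b$ such that $b=f\circ a$.

By Lemma \ref{le-ample} applied to $a$, we may assume that $b^*\omega\le Ma^*\omega-\Theta$. Choose a smooth modification $u:V\to X$ such that $v:=a^{-1}\circ f^n\circ u$ is holomorphic. By \eqref{eq-PL},
$$\deg_1(f^{n+1})=\int_Vv^*b^*\omega\wedge u^*\omega^{k-1}\le M\int_Vv^*a^*\omega\wedge u^*\omega^{k-1}=M\deg_1(f^n).$$
Thus $d_1(f)\le M$.

Applying Lemma \ref{le-ample} to $b$ instead, we may assume that $a^*\omega\le Mb^*\omega-\Theta$, with new data $M$ and $\Theta$. Choose a smooth modification $v:V\to W$ such that $u:=f^n\circ b\circ v$ is holomorphic. The map $b\circ v$ has topological degree $d_k(f)$. By \eqref{eq-PL},
$$\deg_{k-1}(f^{n+1})=\int_Vu^*\omega^{k-1}\wedge v^*a^*\omega\le M\int_Vu^*\omega^{k-1}\wedge v^*b^*\omega=M\,d_k(f)\deg_{k-1}(f^n).$$
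Thus $d_{k-1}(f)\le M d_k(f)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}$(ii)$]
We use the construction of Section \ref{sec2} with $l=3$, $N=2$ and
$$B:=\begin{pmatrix}1&1&1\\1&0&0\\0&1&0\end{pmatrix}^3=\begin{pmatrix}4&3&2\\2&2&1\\1&1&1\end{pmatrix}.$$
The polynomial $x^3-x^2-x-1$ has one real root, which is larger than $1$, and two non-real roots. So there are coordinates $(s,t)$ as required, with $s>0$ on the positive octant.

Since $B$ has positive entries, the octant has a regular subdivision which contains the cone $B(\R_+^3)$ and whose new rays are all interior \cite[Section 3]{IOPR}. The $B$-translates of the other cones of this subdivision form a fan $\Sigma$. By the Perron--Frobenius theorem, its support is $\{0\}\cup\{s>0,\,t\ne0\}$; see also \cite{Ts}. We obtain a compact threefold $S$ and a holomorphic map $g:S\to S$ with $\varrho\circ g=8\varrho$.

The compact sets $P_\kappa$ are invariant under $\widetilde g$, and $\widetilde g^n$ is given on them by $x_i\mapsto x_i^{2^n}$. Hence Lemma \ref{le-toric} and \eqref{eq-disc} yield
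\begin{equation}\label{eq-outer}
\int_{\{\varrho\ge1\}}\|Dg^n\|^2\omega^3\lesssim2^n.
\end{equation}

On $\{\varrho<\infty\}$, the map $g$ is an unramified covering of degree $8$. Let $(\zeta_0,\zeta_1,\zeta_2)$ be the local holomorphic coordinates on $\T$ obtained by applying the complexification of $(s,t)$ to $-\log z$. The form
$$\omega':=s^{-2}\,i\,d\zeta_0\wedge d\bar\zeta_0+s\,\big(i\,d\zeta_1\wedge d\bar\zeta_1+i\,d\zeta_2\wedge d\bar\zeta_2\big)$$
is $B$-invariant, so it is a metric on $\{\varrho<\infty\}\subset S$. It is comparable with $\omega$ on the compact set $\{\varrho\le8\}$. The eigenvalues of $g^*\omega'$ with respect to $\omega'$ are $1,8,8$. Thus, for this metric, $\|Dg^j\|^2=8^j$ and the real Jacobian of $g^j$ is $64^j$.

For $0\le j\le n$, put $U_j:=\{8^{-j}\le\varrho\le8^{1-j}\}$. The map $g^j:U_j\to U_0$ is a covering of degree $8^j$. By a change of variables and \eqref{eq-outer},
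$$\int_{U_j}\|Dg^n\|^2\omega^3\lesssim8^j\cdot\frac{8^j}{64^j}\int_{U_0}\|Dg^{n-j}\|^2\omega^3\lesssim2^{n-j}.$$
The remaining set $U':=\{\varrho\le8^{-n}\}$ is the preimage of $\{\varrho\le1\}$ by $g^n$, so its volume is $\asymp8^{-n}$. On $U'$ we have
$$\|Dg^n\|^2\asymp8^n,\qquad(g^n)^*\omega^2\wedge\omega\asymp64^n\omega^3.$$
Adding the contributions of $\{\varrho\ge1\}$, of the $U_j$ and of $U'$, we get $\deg_1(g^n)\lesssim2^n$. The set $U'$ alone gives $\deg_2(g^n)\gtrsim8^n$. Therefore $d_1(g)\le2$ and $d_2(g)\ge8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} F.~Bianchi, T.-C.~Dinh and K.~Rakhimov, \emph{Monotonicity of dynamical degrees for H\'enon-like and polynomial-like maps}, arXiv:2307.10665.

\bibitem{Bo} R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{DS1} T.-C.~Dinh and N.~Sibony, \emph{Regularization of currents and entropy}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 959--971.

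\bibitem{DS2} T.-C.~Dinh and N.~Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. 161 (2005), 1637--1644.

\bibitem{FN} Y.~Fujimoto and N.~Nakayama, \emph{Compact complex surfaces admitting non-trivial surjective endomorphisms}, Tohoku Math. J. 57 (2005), 395--426.

\bibitem{Ga} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390.

\bibitem{Gr2} M.~Gromov, \emph{Convex sets and K\"ahler manifolds}, in Advances in differential geometry and topology, World Scientific, 1990, 1--38.

\bibitem{Gr} M.~Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. 49 (2003), 217--235.

\bibitem{Gu} V.~Guedj, \emph{Entropie topologique des applications m\'eromorphes}, Ergodic Theory Dynam. Systems 25 (2005), 1847--1855.

\bibitem{Hi} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

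\bibitem{Hu} F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem{In} M.~Inoue, \emph{New surfaces with no meromorphic functions, II}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 91--106.

\bibitem{IOPR} N.~Istrati, A.~Otiman, M.~Pontecorvo and M.~Ruggiero, \emph{Toric Kato manifolds}, arXiv:2010.14854.

\bibitem{LV} M.~Luo and M.~Vergamini, \emph{Green currents of holomorphic correspondences on compact K\"ahler manifolds}, arXiv:2603.06093.

\bibitem{Od} T.~Oda, \emph{Torus embeddings and applications}, Tata Institute of Fundamental Research, 1978.

\bibitem{Ts} H.~Tsuchihashi, \emph{Certain compact complex manifolds with infinite cyclic fundamental groups}, Tohoku Math. J. 39 (1987), 519--532.

\bibitem{Vu} D.-V.~Vu, \emph{Equilibrium measures of meromorphic self-maps on non-K\"ahler manifolds}, arXiv:1901.04775.

\bibitem{XZ} M.~Xia and K.~Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

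\bibitem{Yo} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
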